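# The exact Lyapunov dimension of the generalized Glukhovsky–Dolzhansky system for arbitrary positive coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Glukhovsky–Dolzhansky convection model belongs to a family of generalized Lorenz systems with positive parameters $\sigma,r,b,A$. Kuznetsov, Leonov and Mokaev found the exact Lyapunov dimension of its global attractor on parts of the hypersurfaces $b=1$ and $\sigma=Ar$. For $b<\max\{1,\sigma\}$ they also gave an upper estimate, which is not sharp when $\sigma\ne Ar$. We determine the exact dimension for every $A>0$ whenever $b\le\max\{1,\sigma,\sqrt{\sigma r}/5\}$. This includes the whole range of their estimate and, for arbitrary $\sigma$ and $b$, all $r\ge 25b^2/\sigma$. In this range all solutions converge to equilibria if $\sigma r<(b+1)(b+\sigma)$. Otherwise a compact invariant set has the maximal dimension if and only if it contains the origin. The proof combines the Leonov method with inequalities for moments of invariant measures.

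## 1. Introduction

Low-order models retain a few modes of a hydrodynamic system and often have chaotic attractors. One of them is the Glukhovsky–Dolzhansky (G-D) model of convection in a rotating ellipsoidal cavity [2]. An affine change of variables takes it to the generalized Lorenz system

$$
\dot x=-\sigma x+\sigma y-Ayz,\qquad \dot y=rx-y-xz,\qquad \dot z=-bz+xy \tag{1}
$$

with $b=1$ and $0<Ar<\sigma$. As in [1], we consider (1) for arbitrary positive $\sigma,r,b,A$. It has a global attractor and may have both self-excited and hidden chaotic attractors. An attractor is called hidden if its basin avoids a neighborhood of each equilibrium.

The eigenvalues at the equilibrium $S_0=(0,0,0)$ are $\Lambda-\sigma-1$, $-b$ and $-\Lambda$, where

$$
\Lambda=\tfrac12\Big(\sigma+1+\sqrt{(\sigma-1)^2+4\sigma r}\Big).
$$

For $\sigma r\ge(b+1)(b+\sigma)$ the Lyapunov dimension of $S_0$ is therefore

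$$
d_0=3-\frac{\sigma+b+1}{\Lambda}. \tag{2}
$$

Eden [7] asked whether the Lyapunov dimension of an attractor is attained at an equilibrium or a periodic orbit. For the Lorenz system ($A=0$), the equality of $d_0$ with the dimension of the global attractor was proved by Leonov [8] and extended in [9, 10]. For the Rabinovich system ($A<0$) see [13, 14].

For $A>0$ the closest results are those of [1]; see also [11, 12]. They are as follows.

- If $b<\max\{1,\sigma\}$, the dimension is bounded by (2) with $4\sigma r$ replaced in $\Lambda$ by $4\sigma r+(\sigma-Ar)^2/A$. If this last quantity is less than $(b+1)(b+\sigma)$, all solutions converge.
- Formula (2), in the range where $d_0\ge2$, is exact if $\sigma=Ar$ and $b<\max\{1,\sigma\}$, or if $\sigma\ge Ar$ and $b=1$.

To our knowledge, all earlier exact formulas for $A>0$ are confined to these two hypersurfaces. Theorem 2 below removes this restriction. It also treats dimensions below two and identifies the invariant sets on which the maximum is attained.

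## 2. Preliminaries. The Leonov method and invariant measures

### 2.1. The Lyapunov dimension

Let $\varphi^t$ be the flow of a forward complete polynomial system $\dot u=f(u)$ in $\mathbb R^3$, and let $J=Df$. For $d=j+s$, with $j$ an integer and $0\le s<1$, let $\omega_d$ be the product of the $j$ largest singular values of a matrix and the $s$-th power of the next one. The Lyapunov dimension of a compact invariant set $K$ is [5]

$$
\dim_{\rm L}K=\inf_{t>0}\,\sup_{u\in K}\,\max\{d\in[0,3]:\omega_d(D\varphi^t(u))\ge1\}.
$$

It bounds the Hausdorff dimension from above [6]. It is unchanged by linear changes of variables and by rescaling time.

For a nonsingular matrix $S$, let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of the symmetric part of $SJ(u)S^{-1}$.

**Theorem 1** (Leonov [3, 4]; in this form, [1, Section 2]). *Let $V$ be a $C^1$ function.*

*(a) If $j\in\{1,2\}$, $0\le s<1$, and $\lambda_1+\dots+\lambda_j+s\lambda_{j+1}+\dot V<0$ on $K$, then $\dim_{\rm L}K\le j+s$.*

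*(b) Let $\mathcal B$ be a closed positively invariant ellipsoid whose boundary is transversal to $f$. If $\lambda_1+\lambda_2+\dot V<0$ on $\mathcal B$, then every solution in $\mathcal B$ tends to the set of equilibria.*

### 2.2. Two auxiliary statements

A *measure* will always be a compactly supported invariant probability measure $\pi$. We write $\langle g\rangle=\int g\,d\pi$. Then $\langle\dot F\rangle=0$ for every $C^1$ function $F$. The following known duality [15] lets us avoid constructing $V$ explicitly.

**Lemma 1.** *Let $\mathcal B$ be compact and positively invariant, and let $g$ be continuous. If $\langle g\rangle<0$ for all measures on $\mathcal B$, then $g+\dot V<0$ on $\mathcal B$ for some $C^1$ function $V$.*

*Proof.* The set of measures on $\mathcal B$ is weakly compact. We may therefore replace $g$ by a slightly larger polynomial.

For large $t_0$ we have $\int_0^{t_0}g(\varphi^tu)\,dt<0$ for all $u\in\mathcal B$. Otherwise a limit of time averages would give a measure with $\langle g\rangle\ge0$. Put $V(u)=\int_0^{t_0}(1-t/t_0)\,g(\varphi^tu)\,dt$. Then $g+\dot V=t_0^{-1}\int_0^{t_0}g(\varphi^tu)\,dt<0$. ∎

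**Lemma 2.** *For any $c_0>-m$,*

$$
cv_1^2+m(v_2^2+v_3^2)+2v_1(q_2v_2+q_3v_3)\ \ge\ -\frac{q_2^2+q_3^2-mc+\frac14(c-c_0)^2}{c_0+m}\,|v|^2 .
$$

*Proof.* The least eigenvalue of the form is $\frac12(c+m)-\sqrt\Xi$, where $\Xi=\frac14(c-m)^2+q_2^2+q_3^2$. Apply $\sqrt\Xi\le\Xi/(c_0+m)+(c_0+m)/4$. ∎

## 3. Main results. The exact Lyapunov dimension of the generalized G-D system

**Theorem 2.** *Let $\sigma,r,b,A>0$, and suppose that*

$$
b\le\begin{cases}\max\{\sigma,\ 2,\ \sqrt{\sigma r}/5\}&\text{if }Ar\le\sigma,\\[2pt] \max\{1,\ 2\sigma,\ \sqrt{\sigma r}/5\}&\text{if }Ar>\sigma.\end{cases} \tag{3}
$$

*Let $K$ be a nonempty compact invariant set of (1).*

*(i) If $\sigma r\ge(b+1)(b+\sigma)$, then*

$$
\dim_{\rm L}K\le 3-\frac{2(\sigma+b+1)}{\sigma+1+\sqrt{(\sigma-1)^2+4\sigma r}},
$$

*with equality if and only if $S_0\in K$.*

*(ii) If $\sigma r<(b+1)(b+\sigma)$, then every solution tends to an equilibrium. If $r\ge1$ and $S_0\in K$, then*

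$$
\dim_{\rm L}K=1+\frac{\Lambda-\sigma-1}{\min\{b,\Lambda\}} .
$$

*Otherwise $\dim_{\rm L}K=0$.*

Condition (3) holds for every $A>0$ if $b\le\max\{1,\sigma,\sqrt{\sigma r}/5\}$.

### 3.1. Normalization

Put $h=\sqrt{\sigma r}$, and take $x/h$, $y/r$, $z/r$, $ht$ as new variables. System (1) becomes

$$
\dot x=-\nu_1x+(1-az)y,\qquad \dot y=-\nu_2y+(1-z)x,\qquad \dot z=-\nu_3z+xy, \tag{4}
$$

where $(\nu_1,\nu_2,\nu_3)=(\sigma,1,b)/h$ and $a=Ar/\sigma$.

The substitution $(x,y,z)\mapsto(\sqrt a\,y,\sqrt a\,x,az)$ preserves the form of (4) and replaces $(\nu_1,\nu_2,a)$ by $(\nu_2,\nu_1,1/a)$. Thus we may assume that

$$
0<a\le1,\qquad \nu_3\le\max\{\nu_1,\,2\nu_2,\,1/5\}. \tag{5}
$$

Set $\gamma=\nu_1+\nu_2$, $T=\gamma+\nu_3=-\operatorname{tr}J$ and $\ell=\nu_3/\nu_1$. The number $\mu_0=\Lambda/h>1$ is the larger root of $(\mu_0-\nu_1)(\mu_0-\nu_2)=1$. Define

$$
\mu=\max\{\mu_0,T\},\qquad m_i=\mu-\nu_i,\qquad \Delta=m_1m_2,\qquad \tau=\min\{1,m_3/m_2\}.
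$$

Then

$$
m_1\ge\nu_2+\nu_3,\qquad m_3\ge\gamma,\qquad \Delta\ge1. \tag{6}
$$

In case (i) of the theorem, $\mu=\mu_0$ and $\Delta=1$. In case (ii), $\mu=T$ and $\Delta>1$.

The functions $F_1=x^2+az^2-2z$ and $F_2=y^2+z^2-2z$ satisfy

$$
\tfrac12\dot F_1=-\nu_1x^2+\nu_3z(1-az),\qquad \tfrac12\dot F_2=-\nu_2y^2+\nu_3z(1-z). \tag{7}
$$

Hence all sufficiently large ellipsoids $\{F_1+F_2\le\text{const}\}$ are absorbing and positively invariant, with transversal boundary.

### 3.2. Moments of invariant measures

We use time-average identities in the manner of [16]. Let $\delta_0$ be the point mass at $S_0$. Averaging (7) and the equation for $z$ gives

$$
\langle xy\rangle=\nu_3\langle z\rangle,\qquad \langle x^2\rangle=\ell\langle z-az^2\rangle,\qquad \nu_2\langle y^2\rangle=\nu_3\langle z-z^2\rangle. \tag{8}
$$

If $\langle y^2\rangle=0$, these identities force $\pi=\delta_0$. Using also $\langle z\rangle^2\le\langle z^2\rangle$, we get

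$$
\langle z^2\rangle\le\langle z\rangle\le1,\qquad\text{and}\qquad \langle z^2\rangle<\langle z\rangle\ \text{ if }\pi\ne\delta_0. \tag{9}
$$

Since $\langle(F_2+1)\dot F_2\rangle=0$ and $F_2+1=y^2+(1-z)^2\ge0$, we also have

$$
\langle z(z-1)y^2\rangle\le\langle z(1-z)^3\rangle. \tag{10}
$$

The next two lemmas bound $\langle y^2\rangle$ uniformly as $\nu_2\to0$.

**Lemma 3.** *If $\nu_3\le\nu_1$, then $z\ge0$ on the support of $\pi$, and*

$$
(1-a)\langle y^2\rangle\le(\gamma\nu_3+2-\ell)\langle z\rangle .
$$

*Proof.* We have $\dot F_1+\nu_3F_1=-(2\nu_1-\nu_3)x^2-a\nu_3z^2\le0$. At a point where $F_1$ is maximal on the support, $\dot F_1=0$. So $x^2+az^2\le2z$ on the support, and in particular $z\ge0$.

Averaging the derivative of $xy$ gives

$$
(1-a)\langle y^2\rangle=\gamma\nu_3\langle z\rangle+a\langle(z-1)y^2\rangle+\langle zx^2\rangle-\langle x^2\rangle .
$$

Apply (8), (10) and the inequalities

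$$
z-1\le z(z-1),\qquad zx^2\le2z^2-az^3,\qquad z(1-z)^3-z^3\le z-2z^2 .
$$

The right-hand side is then at most $(\gamma\nu_3+a-\ell)\langle z\rangle+(2-2a+a\ell)\langle z^2\rangle$. Now use (9) and $\ell\le1$. ∎

**Lemma 4.** *If $\max\{\nu_1,2\nu_2\}\le\nu_3\le1/5$, then $(1-a)\langle y^2\rangle\le\frac{11}5(1+a)\langle z\rangle$.*

*Proof.* Put

$$
\chi=\frac{x^2}{x^2+2},\qquad g=(1-\chi)(1-2\chi),\qquad H=2\nu_1\chi-\gamma .
$$

Here $|H|\le\gamma\le3/10$. The function $\Theta=(1+z)xy/(x^2+2)$ has derivative

$$
\dot\Theta=y^2\big[\chi+\tfrac12(1+z)(1-az)g\big]+(1-z^2)\chi+\frac{H(1-az)xy}{x^2+2}+\frac{[(1+a)H-\nu_3]\,xyz}{x^2+2}.
$$

Since $H/(x^2+2)$ is a function of $x^2$, its product with $\frac d{dt}x^2$ has mean zero. So the third term has mean $\nu_1\langle H\chi\rangle\ge-0.06\langle\chi\rangle$. The last term is at most, in absolute value,

$$
\tfrac45|yz|\sqrt{\chi(1-\chi)/2}\ \le\ \tfrac23(1-\chi)z^2+\tfrac18\chi y^2 .
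$$

Therefore

$$
\big\langle y^2\big[\tfrac78\chi+\tfrac12(1+z)(1-az)g\big]\big\rangle\le\big\langle\chi(z^2-0.94)+\tfrac23(1-\chi)z^2\big\rangle. \tag{11}
$$

Let $R=z-z(1-z)^3=z^2(z^2-3z+3)$. Then

$$
R\ge\tfrac34z^2,\qquad R-2z^2+4=(z-2)^2(z^2+z+1)\ge0 .
$$

Consequently both $z^2-0.94=0.94(z^2-1)+0.06z^2$ and $\frac23z^2$ are at most $0.53z^2+R/4$. Add (10), multiplied by $(1+3a)/4$, to (11). With (9) this gives

$$
\big\langle y^2[(1-a)\Gamma_0+a\Gamma_1]\big\rangle\le(0.78+0.75a)\langle z\rangle, \tag{12}
$$

where

$$
\Gamma_0=\tfrac78\chi+\tfrac12(1+z)g+\tfrac14z(z-1),\qquad \Gamma_1=\tfrac78\chi+\tfrac12(1-z^2)g+z(z-1).
$$

We minimize these quadratics over $z$. With $p=1-2\chi\in[-1,1]$ we have $g=p(1+p)/2$, and

$$
\Gamma_0\ge\tfrac78\chi+\tfrac g2-\tfrac{(2g-1)^2}{16}=\tfrac38-\tfrac p{16}+\tfrac{3p^2}8-\tfrac{p^2(1+p)^2}{16}\ge\tfrac38-\tfrac p{16}+\tfrac{p^2}8\ge\tfrac{47}{128}.
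$$

With $q=1-g=3\chi-2\chi^2$ we have $0\le q\le\min\{3\chi,9/8\}$, and

$$
\Gamma_1\ge\tfrac78\chi-\frac{q^2}{2(1+q)}\ge\big(\tfrac78-\tfrac{27}{34}\big)\chi\ge0 .
$$

Since $0.78\cdot128/47<11/5$, the lemma follows from (12). ∎

### 3.3. The strongest contraction rate

**Proposition 1.** *Under (5) there is a nonsingular matrix $S$ such that $\langle\lambda_3\rangle\ge-\mu$ for every measure $\pi$. The inequality is strict unless $\pi=\delta_0$ and $\Delta=1$.*

*Proof.* For $v=(\xi,\eta,\zeta)$, the equation $\dot v=(J+\mu I)v$ reads

$$
\dot\xi=m_1\xi+(1-az)\eta-ay\zeta,\qquad \dot\eta=(1-z)\xi+m_2\eta-x\zeta,\qquad \dot\zeta=y\xi+x\eta+m_3\zeta .
$$

Let $P=|Sv|^2$ and $Q=\frac12\dot P$. Then $\lambda_3+\mu=\min_{v\ne0}Q/P$. It suffices to find $\phi$ such that $Q\ge-\phi P$ on the support of $\pi$ and $\langle\phi\rangle\le0$, with the stated strictness.

In the first three cases take $S=I$ and $m=\tau m_2$. Subtract from $Q$ the nonnegative form $(m_2-m)(\eta+\xi/m_2)^2+(m_3-m)\zeta^2$. The result is

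$$
c\xi^2+m(\eta^2+\zeta^2)+[2\tau-(1+a)z]\xi\eta+(1-a)y\xi\zeta,\qquad c=\frac{\Delta-1+\tau}{m_2}.
$$

Lemma 2 with $c_0=c$ gives

$$
4(c+m)\phi=(1+a)^2z^2+(1-a)^2y^2-4\tau[\Delta-1+(1+a)z].
$$

This settles $\pi=\delta_0$. For $\pi\ne\delta_0$ we need

$$
W:=(1+a)^2\langle z^2\rangle+(1-a)^2\langle y^2\rangle<4\tau[\Delta-1+(1+a)\langle z\rangle]. \tag{13}
$$

**Case 1: $\nu_3\le2\nu_2$.** We have $2m_3-m_2\ge\nu_1+2\nu_2-\nu_3>0$, so $\tau>1/2$. By (8), $\langle y^2\rangle\le2\langle z-z^2\rangle$. Thus $W\le2(1+a)\langle z\rangle$, and (13) follows.

In the remaining cases $\nu_3>2\nu_2$, so $\tau=m_3/m_2$.

**Case 2: $\nu_1\le\nu_3\le1/5$.** Here $\tau\ge1-\nu_3/\mu\ge4/5$. Lemma 4 and (9) give

$$
W<(1+a)\big[1+a+\tfrac{11}5(1-a)\big]\langle z\rangle\le\tfrac{16}5(1+a)\langle z\rangle,
$$

which implies (13).

By (5), it remains to consider $\nu_3\le\nu_1$. Put $k=m_2-m_3=\nu_3-\nu_2$. From (6),

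$$
0<k\le\nu_3\le m_1\le m_3,\qquad \tau\ge\tfrac12,\qquad \gamma\nu_3\le\tau\Delta,\qquad k/m_3\le\ell\le1. \tag{14}
$$

**Case 3: $\Delta\ge2$.** By Lemma 3, (9) and (14),

$$
W<(3+a^2+\tau\Delta)\langle z\rangle\le4\tau(\Delta+a)\langle z\rangle .
$$

Since $\langle z\rangle\le1$, this implies (13).

**Case 4: $a\ge1/5$.** Take $P=\xi^2+\eta^2+a\zeta^2$. Since $m_3\ge m_1$,

$$
Q\ge m_2\eta^2+m_1(\xi^2+a\zeta^2)+[2-(1+a)z]\xi\eta-(1-a)x\eta\zeta .
$$

Lemma 2, in the variables $(\eta,\xi,\sqrt a\,\zeta)$ and with $c_0=c=m_2$, gives

$$
(m_1+m_2)\phi=\Big(1-\frac{1+a}2z\Big)^2+\frac{(1-a)^2}{4a}x^2-\Delta .
$$

By (8) and $\ell\le1$, the mean of the right-hand side is at most

$$
1-\Delta-a\langle z-z^2\rangle-\Big(1-\frac{(1-a)^2}{4a}\Big)\langle z\rangle .
$$

Since $(1-a)^2/(4a)\le4/5$, this has the required sign and strictness.

**Case 5: $a<1/5$ and $1\le\Delta<2$.** For the Lorenz system, a shear that equalizes two of the damping rates is used in [9, 17]. We apply only the fraction $1-a$ of that shear. The damping left over absorbs the terms created by $A$.

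Put

$$
\kappa=(1-a)k,\qquad n=m_1+\kappa,\qquad n'=m_2-\kappa=m_3+ak,
$$

$$
\eta'=\eta-\kappa\xi,\qquad w=\eta+m_1\xi=\eta'+n\xi,\qquad P=nn'\xi^2+\eta'^2+\zeta^2 .
$$

Then

$$
\dot\xi=w-a(z\eta+y\zeta),\qquad \dot\eta'=n'w-(z+\Delta-1)\xi-x\zeta+a\kappa(z\eta+y\zeta).
$$

Substitution gives

$$
Q=m_3(w^2+\zeta^2)+nU\xi^2-(U+Ez)\xi w+(Cy+\kappa x)\xi\zeta+a\big[(k+\kappa z)w^2+\kappa yw\zeta\big],
$$

where

$$
U=\Delta-1+(1+a\Delta)z,\qquad E=a\kappa(m_1+m_2),\qquad C=1-anm_2 .
$$

On the support $z\ge0$, so the last term of $Q$ is at least $-a\kappa^2y^2P/(4k)$. Apply Lemma 2 to the other terms, in the variables $(\sqrt{nn'}\,\xi,\eta',\zeta)$, with

$$
m=m_3,\quad c=\frac{m_3n-Ez}{n'},\quad c_0=\frac{m_3n}{n'},\quad q_2=\frac{2m_3n-U-Ez}{2\sqrt{nn'}},\quad q_3=\frac{Cy+\kappa x}{2\sqrt{nn'}} .
$$

We obtain

$$
4m_3n(m_1+m_2)\,\phi=G(z)+(Cy+\kappa x)^2+(1-a)m_3nE\,y^2, \tag{15}
$$

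where $G(z)=(U+Ez)^2+(n/n')E^2z^2-4m_3nU$.

The polynomial $G$ is a strictly convex quadratic. By (9),

$$
\langle G\rangle\le(1-\langle z\rangle)G(0)+\langle z\rangle G(1),
$$

and the inequality is strict if $\pi\ne\delta_0$. Since $m_3n\ge\Delta/2$, the number $G(0)=(\Delta-1)(\Delta-1-4m_3n)$ is nonpositive, and it is negative if $\Delta>1$.

We check below that $C>0$. By (8), (14) and Lemma 3, the mean of (15) is then at most $(1-\langle z\rangle)G(0)+\langle z\rangle M$, strictly so if $\pi\ne\delta_0$, where

$$
M=G(1)+\big[C^2+(1-a)m_3nE\big]\frac{\tau\Delta+2-\ell}{1-a}+2C\kappa m_1+\kappa^2\ell . \tag{16}
$$

It remains to prove that $M\le0$. Introduce

$$
\theta=k/m_1,\qquad \rho=k/m_2=1-\tau,\qquad \Sigma=\theta+\rho,\qquad N=1+(1-a)\theta .
$$

By (14),

$$
\theta\le1,\qquad \rho\le\tfrac12,\qquad \tau(1+\theta)\ge1,\qquad \ell\tau\ge\rho,\qquad n/n'\le2 .
$$

In these variables

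$$
m_3n=\Delta\tau N,\quad E=\Delta a(1-a)\Sigma,\quad C=1-aN\Delta,\quad \kappa m_1=\Delta(1-a)\rho,\quad \kappa^2=\Delta(1-a)^2\theta\rho .
$$

Since $aN\le9/25$, we have $0<C\le1-aN=(1-a)(1-a\theta)$.

*The bracket in (16).* From $\rho\le\theta/(1+\theta)$ we get $\tau\Sigma\le\theta+\rho(1-\theta)\le2\theta/(1+\theta)$. Hence $\tau\Sigma N\le2\theta-a\theta^2$. So $L=a(1-a)^2\tau\Sigma N$ satisfies

$$
(aN)^2+L\le\tfrac{81}{625}+\tfrac{32}{125}<\tfrac12,\qquad (1-aN)^2+L\le(1-a)^2 .
$$

Since $1\le\Delta<2$, it follows that

$$
\frac{C^2+(1-a)m_3nE}{\Delta}=(1-aN)^2+L+(\Delta-1)\Big[(aN)^2+L-\frac1\Delta\Big]\le(1-a)^2 .
$$

*The last three terms of (16).* We have $\tau\Delta+2-\ell\le\Delta(\tau+2-\ell)$ and $\ell(1-\theta\rho)\ge\ell\tau\ge\rho$. Divided by $\Delta^2$, these terms therefore sum to at most

$$
(1-a)(\tau+2-\ell+\theta\rho\ell)+2(1-a)^2(1-a\theta)\rho\ \le\ (1-a)(3-2\rho)+2(1-a)^2(1-a\theta)\rho .
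$$

*The first term of (16).* We have $(1+a)\tau N=\tau(1+\theta)+a\tau(1-a\theta)\ge1+a(1-a)\tau$. Thus

$$
\frac{G(1)}{\Delta^2}\le\big[1+a+a(1-a)\Sigma\big]^2+2a^2(1-a)^2\Sigma^2-4-4a(1-a)\tau .
$$

Adding the last two estimates gives $M\le\Delta^2a(1-a)\Psi$, where

$$
\Psi=-5+2\rho+2(1+a)\Sigma+3a(1-a)\Sigma^2-2(1-a)\theta\rho .
$$

The function $\Psi$ increases in both $\theta\in[0,1]$ and $\rho\in[0,1/2]$. Hence

$$
\Psi\le-2+4a+\tfrac{27}4a(1-a)\le-\tfrac3{25}<0 .
$$

This completes Case 5. The five cases cover (5). ∎

### 3.4. Proof of Theorem 2

Take $S$ from Proposition 1. Note that

$$
\lambda_1+\lambda_2+s\lambda_3=-T-(1-s)\lambda_3. \tag{17}
$$

**(i)** Here $\mu=\mu_0$ and $d_0=2+s_0$, where $s_0=1-T/\mu_0\in[0,1)$. For $s\in(s_0,1)$, the function (17) has negative mean for every measure. Lemma 1 and Theorem 1(a) give $\dim_{\rm L}K\le d_0$. If $S_0\in K$, then also $\dim_{\rm L}K\ge\dim_{\rm L}S_0=d_0$.

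Suppose that $S_0\notin K$. By the strict inequality in Proposition 1, (17) has negative mean for every measure on $K$ already at $s=s_0$. Lemma 1 gives $\lambda_1+\lambda_2+s_0\lambda_3+\dot V<0$ on $K$. By compactness, the condition of Theorem 1(a) still holds for an order slightly below $d_0$; if $s_0=0$, take $j=1$ and $s$ close to $1$. Thus $\dim_{\rm L}K<d_0$.

**(ii)** Here $\mu=T$ and $\Delta>1$, so $\langle\lambda_1+\lambda_2\rangle<0$ for every measure. Apply Lemma 1 and Theorem 1(b) to an absorbing ellipsoid. Every solution tends to the set of equilibria.

By (4) and (7), a nonzero equilibrium satisfies

$$
0<z<1,\qquad xy=\nu_3z,\qquad \psi(z):=(1-az)(1-z)=1/r .
$$

The function $\psi$ decreases on $[0,1]$. So there are two such equilibria $S_{1,2}$ if $r>1$, and none otherwise. Each solution therefore has a single limit.

Expanding the determinant at $S_{1,2}$ gives

$$
\det J=2xy\,\psi'(z)<0. \tag{18}
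$$

By Proposition 1 for the point mass at $S_1$ or $S_2$, every eigenvalue of $J$ there has real part greater than $-T$. So any two of the real parts have negative sum. If an eigenvalue had nonnegative real part, it would be real and the other two would have negative real parts. This contradicts (18). Hence all eigenvalues at $S_{1,2}$ have negative real parts.

By Poincaré recurrence, every ergodic measure is a point mass at an equilibrium. We now use Schreiber's theorem [18]: for a continuous subadditive family of functions on a compact invariant set, the uniform growth rate equals the supremum of the growth rates over ergodic measures. Applied to $\ln\omega_d(D\varphi^t)$, it shows that $\dim_{\rm L}K$ is the largest of the dimensions of the equilibria in $K$.

These dimensions are zero at $S_{1,2}$, and at $S_0$ when $r<1$. For $r\ge1$ we have $0\le\Lambda-\sigma-1<\min\{b,\Lambda\}$, and the eigenvalues at $S_0$ give the stated value. ∎

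**Corollary 1.** *Under (3), the Lyapunov dimension of the global attractor of (1) equals that of $S_0$. In case (i), every hidden attractor has strictly smaller Lyapunov dimension.*

*Proof.* The global attractor contains $S_0$, and a hidden attractor contains no equilibrium. ∎

## 4. Discussion of the results

Under (3), the dimension of the global attractor does not depend on $A$, and Eden's question has a positive answer. For example, take $\sigma=10$, $b=8/3$ and $r=28$. For every $A>0$ the dimension is

$$
3-\frac{82}{3(11+\sqrt{1201})}.
$$

The estimate in [1] gives this value only at $A=5/14$, and it tends to the trivial bound $3$ as $A\to0$ or $A\to\infty$.

The convergence condition in Theorem 2(ii) is also independent of $A$. It contains the convergence condition of [1] and allows values of $r$ at least four times as large. It is optimal among criteria based on contraction of areas, because $S_0$ expands an area element when $\sigma r>(b+1)(b+\sigma)$.

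The conclusion does not extend to all real $A$. Fix $\sigma$, $b$ and $a=Ar/\sigma<-1$, so that $\psi'(0)>0$. For $r$ slightly below $1$, system (4) has an equilibrium with small $z>0$ and $\det J=2xy\,\psi'(z)>0$. This equilibrium has a positive eigenvalue, so its dimension is at least one, while $\dim_{\rm L}S_0=0$. Numerical evidence of a maximizing periodic orbit at a negative value of $A$ is given in [14].

## 5. Conclusion and further steps

We have found the exact Lyapunov dimension of the global attractor of (1) for all $A>0$ under condition (3). The parameters violating (3) are not settled here. They all satisfy $b>\max\{1,\sigma\}$ and $r<25b^2/\sigma$, so for fixed $\sigma$ and $b$ they lie in a bounded interval of $r$ that does not depend on $A$. This region and the range $-\sigma\le Ar<0$ are natural next cases.

## References

[1] N.V. Kuznetsov, G.A. Leonov, T.N. Mokaev, The Lyapunov dimension and its computation for self-excited and hidden attractors in the Glukhovsky–Dolzhansky fluid convection model, arXiv:1509.09161.

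[2] A.B. Glukhovsky, F.V. Dolzhansky, Three component models of convection in a rotating fluid, Izv. Acad. Sci. USSR, Atmos. Oceanic Phys. 16 (1980) 311–318.

[3] G.A. Leonov, V.A. Boichenko, Lyapunov's direct method in the estimation of the Hausdorff dimension of attractors, Acta Appl. Math. 26 (1992) 1–60.

[4] G.A. Leonov, On estimations of Hausdorff dimension of attractors, Vestnik St. Petersburg Univ. Math. 24(3) (1991) 38–41.

[5] N.V. Kuznetsov, The Lyapunov dimension and its estimation via the Leonov method, Phys. Lett. A 380 (2016) 2142–2149.

[6] A. Douady, J. Oesterlé, Dimension de Hausdorff des attracteurs, C. R. Acad. Sci. Paris Sér. A 290 (1980) 1135–1138.

[7] A. Eden, Local estimates for the Hausdorff dimension of an attractor, J. Math. Anal. Appl. 150 (1990) 100–119.

[8] G.A. Leonov, Lyapunov dimension formulas for Hénon and Lorenz attractors, St. Petersburg Math. J. 13 (2002) 453–464.

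[9] G.A. Leonov, N.V. Kuznetsov, N.A. Korzhemanova, D.V. Kusakin, Lyapunov dimension formula for the global attractor of the Lorenz system, Commun. Nonlinear Sci. Numer. Simul. 41 (2016) 84–103.

[10] N.V. Kuznetsov, T.N. Mokaev, O.A. Kuznetsova, E.V. Kudryashova, The Lorenz system: hidden boundary of practical stability and the Lyapunov dimension, Nonlinear Dyn. 102 (2020) 713–732.

[11] G.A. Leonov, T.N. Mokaev, Lyapunov dimension formula for the attractor of the Glukhovsky–Dolzhansky system, Dokl. Math. 93 (2016) 42–45.

[12] G.A. Leonov, Lyapunov dimension formulas for Lorenz-like systems, Int. J. Bifurcation Chaos 26 (2016) 1650240.

[13] N.V. Kuznetsov, G.A. Leonov, T.N. Mokaev, A. Prasad, M.D. Shrimali, Finite-time Lyapunov dimension and hidden attractor of the Rabinovich system, Nonlinear Dyn. 92 (2018) 267–285.

[14] M. Anikushin, A. Romanov, Robust upper estimates for topological entropy via nonlinear constrained optimization over adapted metrics, arXiv:2503.11150.

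[15] I. Tobasco, D. Goluskin, C.R. Doering, Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems, Phys. Lett. A 382 (2018) 382–386.

[16] D. Goluskin, Bounding averages rigorously using semidefinite programming: mean moments of the Lorenz system, J. Nonlinear Sci. 28 (2018) 621–651.

[17] V.A. Boichenko, G.A. Leonov, V. Reitmann, Dimension Theory for Ordinary Differential Equations, Teubner, Stuttgart, 2005.

[18] S.J. Schreiber, On growth rates of subadditive functions for semiflows, J. Differential Equations 148 (1998) 334–350.
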